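\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ad}{Ad}

\title[Almost-SKT six-manifolds with holonomy $SU(3)$]{Compact Almost-SKT Six-Manifolds with Holonomy $SU(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct compact almost Hermitian six-manifolds whose characteristic (Bismut) connection has nonzero closed torsion and holonomy equal to $SU(3)$. They exist on $\#^k(S^2\times S^4)\,\#^{k+1}(S^3\times S^3)$ for every $k\geq1$, and so in infinitely many simply connected homotopy types. Such structures cannot be integrable. It follows that $SU(n)$ is the Bismut holonomy group of a compact non-K\"ahler almost-SKT $2n$-manifold if and only if $n=3$.

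The examples are obtained by gluing Gibbons--Hawking spaces into quotients of the Bismut-flat $S^3\times S^3$ by complex reflection groups. The obstructions to the gluing are removed by an involution and by varying the cohomology class of the torsion.

All the examples are steady gradient generalized Ricci solitons. For $k\geq2$ these solitons are not induced by any pluriclosed structure.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M^{2n},J,g)$ be a connected almost Hermitian manifold, and put
\[
\widetilde N(X,Y,Z)=g(N_J(X,Y),Z).
\]
A Hermitian connection with totally skew-symmetric torsion exists exactly when $\widetilde N$ is a three-form, and it is then unique \cite{FI}. We write $\nabla^B$ for this characteristic, or Bismut, connection, $T^B$ for its torsion and $\rho^B$ for its Ricci form. The structure is \emph{almost-SKT} if $dT^B=0$ \cite{FF,FS}.

The conditions
\[
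dT^B=0,\qquad \Hol(\nabla^B)\subset SU(n)
\]
are the analogue with torsion of the Calabi--Yau condition. On a compact manifold they produce steady gradient solitons of the generalized Ricci flow \cite{GFJS,KS}. When $J$ is integrable the solutions are Bismut--Hermitian--Einstein (BHE), and in the compact non-K\"ahler case they never have full holonomy. Indeed, they carry a nonzero parallel vector field, so that the holonomy lies in $SU(n-1)$ \cite{GFJS,ABLS}.

Non-integrable six-manifolds are not subject to this obstruction. Fino and Saavedra proved that every non-integrable almost-SKT six-manifold has $\rho^B=0$, and they found compact non-flat examples \cite{FS}, answering a question from \cite{FF}. These examples are obtained from BHE threefolds by rotating $J$ while the metric and the connection stay fixed. Their holonomy is therefore contained in $SU(2)$, and the underlying solitons are those of the integrable theory. To our knowledge, no compact almost-SKT six-manifold with nonzero torsion and holonomy $SU(3)$ has appeared in the literature.

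Our main result is that there are infinitely many such manifolds. For every $k\geq1$,
\[
M_k=\bigl(\#^k(S^2\times S^4)\bigr)\mathbin{\#}\bigl(\#^{k+1}(S^3\times S^3)\bigr)
\]
carries almost Hermitian structures with
\[
\widetilde N\in\Omega^3(M_k),\qquad \widetilde N\neq0,\qquad dT^B=0,\qquad \Hol(\nabla^B)=SU(3)
\]
(Theorem~\ref{thm:main}). Thus the finiteness of topological types conjectured for K\"ahler Calabi--Yau threefolds fails once closed torsion is allowed, even for simply connected manifolds with full holonomy. For $k\geq2$ the resulting solitons do not come from any complex structure. Real dimension six is the only one in which full special unitary holonomy can occur in this way (Corollary~\ref{cor:only-three}).

The examples follow from a desingularization theorem for a class of Bismut-flat orbifolds $(S^3\times S^3)/\Gamma$ (Theorem~\ref{thm:gluing}). These have transverse singularities $\C^2/\Z_m$ along disjoint two-tori, which we replace by hyperk\"ahler ALE spaces. Each torus contributes a copy of $SU(2)$ to the holonomy in the limit, and tori pointing in different directions generate $SU(3)$ (Proposition~\ref{prop:holonomy}).

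The proof rests on three facts. First, the equations can be written as a first-order spinorial system which becomes underdetermined elliptic when it is combined with its Bianchi identity (Proposition~\ref{prop:adjoint}). Second, the singular tori are orbits of one global $T^2$-action, so the analysis near them is four-dimensional. Third, the obstructions on an ALE space $\cZ$ lie in four copies of $H^2(\cZ;\R)$. An involution excludes two of them, and the other two are cancelled by changing the class $[T^B]$ (Proposition~\ref{prop:ALE-inverse}).

The closest earlier construction is that of Apostolov, Lahdili, Lee and Rochon \cite{ALLR}. Building on \cite{ALL}, they glue solutions of a scalar equation on the transverse K\"ahler surface and obtain BHE structures on $M_3$ and $M_5$. That reduction uses the parallel vector fields and is not available for holonomy $SU(3)$. Complete non-compact pluriclosed metrics with Bismut holonomy $SU(3)$ are constructed in \cite{PR}, a spinorial description of BHE threefolds is given in \cite{BCFM}, and their topology is studied in \cite{Streets}. Supersymmetric orbifolds of Bismut-flat spaces occur in the physics literature, for instance in \cite{DEG,EZ}. Our overall scheme is that of the generalized Kummer construction \cite{Joyce}, with a parametrix patched together in the manner of \cite{Donaldson}. The use of a twisted Dirac operator to study deformations of parallel spinors goes back to Wang \cite{Wang}; related complexes with torsion appear in \cite{ACSST}.

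Section~\ref{sec:system} sets up the spinorial system and computes its linearization. Section~\ref{sec:models} describes the orbifolds and the ALE spaces and solves the linear problem on each. Section~\ref{sec:gluing} carries out the gluing. Section~\ref{sec:examples} determines the holonomy and the diffeomorphism type and gives the examples. Section~\ref{sec:questions} lists some open problems.

\section{A spinorial system for almost-SKT structures}\label{sec:system}

Let $P$ be an $SU(3)$-structure on a six-manifold $M$, with underlying almost Hermitian structure $(J,g)$. It determines a real spinor bundle $S=P\times_{SU(3)}\R^8$ with a distinguished unit section $\psi$. Automorphisms of $P$ act on $S$ and fix $\psi$. Our convention is $X\cdot X=-|X|^2$, so vectors and two-forms act skew-symmetrically and three-forms act symmetrically. The volume form acts as an orthogonal complex structure $j$, and there is an orthogonal splitting \cite{ACFH}
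\[
S=\R\psi\oplus\R j\psi\oplus TM\cdot\psi .
\]
We write
\[
\{s,s'\}=\langle s,s'\rangle+i\langle s,js'\rangle,\qquad (n_1+in_2)\psi=n_1\psi+n_2\,j\psi .
\]
Then $\Pi s=\{s,\psi\}\psi$ is the projection onto the first two summands.

\subsection{The equations and their Bianchi identity}

By a \emph{pair} we mean $u=(P,H)$, where $H$ is any closed three-form. Put $g(H_XY,Z)=H(X,Y,Z)$ and
\[
\nabla^\pm_X=\nabla^g_X\pm\tfrac12H_X,\qquad \nabla=\nabla^+ .
\]
On spinors $\nabla_X=\nabla^g_X+\frac14\iota_XH$. We use the formally self-adjoint operator
\[
D=\sum_ie_i\cdot\nabla_{e_i}-\tfrac12H=D^g+\tfrac14H,
\]
where $D^g$ is the Riemannian Dirac operator. It is extended to $T^*M\otimes S$ by using $\nabla^-$ on the factor $T^*M$. Define
\[
E(u)=\bigl(\nabla\psi,\{D\psi,\psi\}\bigr),
\]
a section of $\mathcal E=(T^*M\otimes\psi^\perp)\oplus\C$.

\begin{prop}\label{prop:system}
If $E(u)=(0,\nu)$ with $\nu$ a nonzero constant, then $(J,g)$ is almost-SKT with $T^B=H$, the holonomy of $\nabla^B$ lies in $SU(3)$, and $\widetilde N$ vanishes nowhere.
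\end{prop}

\begin{proof}
The connection $\nabla$ preserves $P$ and has skew torsion $H$, so it is the characteristic connection. The form $\widetilde N$ is a fixed nonzero multiple of the $(3,0)+(0,3)$-part of $H$ \cite{FI}. By $SU(3)$-invariance, $\nu=-\frac12\{H\cdot\psi,\psi\}$ is a linear function of that part alone.
\end{proof}

Let $R(X,Y,Z,W)=g(R(X,Y)Z,W)$ and $\Ric$ be the curvature and the Ricci tensor of $\nabla$, and let $\mathfrak S$ denote a cyclic sum. The following identities are standard, cf.\ \cite{FI,IS}. We prove them to fix the signs.

\begin{prop}\label{prop:identities}
For every pair, every spinor $s$ and every one-form $\alpha$,
\begin{align}
\mathfrak S_{Y,Z,W}R(X,Y,Z,W)&=(\nabla_XH)(Y,Z,W),\label{eq:bianchi}\\
(D\nabla s)_X-\nabla_XDs&=\tfrac12\Ric(X)\cdot s,\label{eq:ricci}\\
D(\alpha\cdot s)+\alpha\cdot Ds&=(d\alpha+d^*\alpha)\cdot s-2\nabla_{\alpha^\sharp}s.\label{eq:leibniz}
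\end{align}
\end{prop}

\begin{proof}
The difference $(R-R^g)(X,Y,Z,W)$ equals
\[
\tfrac12(\nabla^g_XH)(Y,Z,W)-\tfrac12(\nabla^g_YH)(X,Z,W)+\tfrac14g([H_X,H_Y]Z,W).
\]
Its cyclic sum is $(\nabla^g_XH+\frac12\iota_XdH)(Y,Z,W)-\frac12\mathfrak S\,H(Y,Z,H_XW)$. Since $dH=0$, this gives \eqref{eq:bianchi}.

For \eqref{eq:ricci}, work at a point where $\nabla^-X=0$ and $\nabla^+e_i=0$. There $[e_i,X]=\nabla^-_{e_i}X-\nabla^+_Xe_i=0$, so the left-hand side is
\[
\tfrac12\sum_ie_i\cdot R(e_i,X,\cdot,\cdot)\cdot s+\tfrac12(\nabla_XH)\cdot s .
\]
The three-form part vanishes by \eqref{eq:bianchi}, and the one-form part is $\frac12\Ric(X)$. Finally, \eqref{eq:leibniz} follows from the usual formula for $D^g$ and from $H\cdot\alpha+\alpha\cdot H=-2\iota_{\alpha^\sharp}H$.
\end{proof}

Define a first-order operator $\mathcal B_u\colon\Gamma(\mathcal E)\to\Omega^1(M;\C)$ by
\[
\mathcal B_u(\tau,n)(X)=\{(D\tau)_X,\psi\}+\{D\psi,\tau_X\}-dn(X).
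\]
Since $\{Y\cdot\psi,\psi\}=0$ for every vector $Y$, identity \eqref{eq:ricci} gives the \emph{Bianchi identity of the system}:
\begin{equation}\label{eq:noether}
\mathcal B_u\bigl(E(u)-(0,\nu)\bigr)=0\qquad\text{for every pair $u$ and every constant }\nu\in\C .
\end{equation}

\subsection{The linearization and its principal symbol}

For a small endomorphism $a$ of $TM$ and a two-form $b$, consider the pair
\[
(A^{-1}P,\ H+db),\qquad A=1+a .
\]
Its metric is $g(A\cdot,A\cdot)$. The isomorphism $A\colon A^{-1}P\to P$ identifies its spinor bundle with $S$ and preserves $\psi$ and $j$. Hence $E$ takes values in the fixed bundle $\mathcal E$. Let $E'_u(a,b)$ be the derivative of $E$ at $(a,b)=0$.

It is convenient to change variables. Put
\[
\dot g=g(a\cdot,\cdot)+g(\cdot,a\cdot),\qquad h=\dot g-b,\qquad g(\hat hY,Z)=h(Z,Y).
\]
Then $\kappa=a-\frac12\hat h$ is skew-symmetric, and we set $\phi=-\frac12\kappa\cdot\psi$. As $(a,b)$ varies, $(h,\phi)$ ranges over all sections of $(T^*M\otimes T^*M)\oplus\psi^\perp$. Write $h_X=h(X,\cdot)$. By $(dh)_X$ we mean $d(h_X)$, evaluated at a point where $\nabla^-X=0$.

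\begin{prop}[Linearization at a solution]\label{prop:linearization}
Suppose that $\nabla\psi=0$ and $D\psi=\mu\psi$ for a real constant $\mu$. Then
\[
E'_u(a,b)=\bigl(\tfrac14\,dh\cdot\psi+\nabla\phi,\ \{(D-\mu)\phi,\psi\}\bigr).
\]
\end{prop}

\begin{proof}
If $h=0$, the variation rotates $P$ with $g$ and $H$ fixed. This amounts to moving $\psi$ with velocity $\phi$, and the formula follows from $\{\psi,\phi\}=-\{\phi,\psi\}$.

Now let $\kappa=0$. The variation $\dot\nabla$ of the connection on $TM$ is given by
\begin{align*}
2g(\dot\nabla_XY,Z)={}&(\nabla^g_Xh)(Z,Y)+(\nabla^g_Yh)(X,Z)-(\nabla^g_Zh)(X,Y)\\
&-\dot g(H_XY,Z).
\end{align*}
The connection acting on $S$ is the conjugate of the new one by $A$, so its variation is $\dot\nabla-\frac12\nabla\hat h$. We therefore subtract
\[
(\nabla_Xh)(Z,Y)=(\nabla^g_Xh)(Z,Y)-\tfrac12h(H_XZ,Y)-\tfrac12h(Z,H_XY).
\]
What remains is
\[
(\nabla^g_Yh)(X,Z)-(\nabla^g_Zh)(X,Y)-\tfrac12h(H_XY,Z)+\tfrac12h(H_XZ,Y),
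\]
and this is $(dh)_X(Y,Z)$. Thus the variation of $\nabla_X\psi$ is $\frac14(dh)_X\cdot\psi$.

Put $\Xi(X,Y,Z)=\mathfrak S\,h(H_XY,Z)$. The cyclic sum of the last display gives $\sum_ie^i\wedge(dh)_{e_i}=2db-\Xi$. The variation of $(A^{-1})^*(H+db)$ is $db-\frac12\Xi$. Since $\nabla\psi=0$, the variation of $D\psi$ is
\[
\tfrac14\sum_ie_i\cdot(dh)_{e_i}\cdot\psi-\tfrac12\bigl(db-\tfrac12\Xi\bigr)\cdot\psi .
\]
The three-form terms cancel, so this spinor lies in $TM\cdot\psi$. Hence $\{D\psi,\psi\}$ does not vary.
\end{proof}

We add a multiplier $\xi\in\Omega^1(M;\C)$ for the Bianchi identity, and set
\[
L_u(a,b,\xi)=E'_u(a,b)+\mathcal B_u^*\xi,\qquad \Box_u=L_uL_u^* .
\]

\begin{prop}[Ellipticity and the cokernel]\label{prop:adjoint}
The operator $\Box_u$ is elliptic for every pair $u$. Suppose moreover that $M$ is compact, $\nabla\psi=0$, and $D\psi=\mu\psi$ for a real constant $\mu$. If $L_u^*(\tau,n)=0$, then
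\begin{equation}\label{eq:cokernel}
dn=0,\qquad \nabla^*\tau=0,\qquad D\tau=\mu(2\Pi-1)\tau .
\end{equation}
\end{prop}

\begin{proof}
Assume first that $\nabla\psi=0$ and $D\psi=\mu\psi$. By \eqref{eq:leibniz}, $dh\cdot\psi$ agrees with $(D+\mu)(h\cdot\psi)$ modulo $T^*M\otimes\R\psi$, where $(h\cdot\psi)_X=h_X\cdot\psi$. By Proposition~\ref{prop:linearization}, the equation $L_u^*(\tau,n)=0$ is therefore equivalent to
\begin{align}
(1-\Pi)(D+\mu)\tau&=0,\label{eq:a}\\
\nabla^*\tau+(D-\mu)(n\psi)&\in\R\psi,\label{eq:b}\\
\Pi(D-\mu)\tau&=\nabla(n\psi).\label{eq:c}
\end{align}
These come from varying $h$, $\phi$ and $\xi$, respectively.

For any pair, the principal symbol of $L_u$ at a point depends only on $P$ at that point. It can thus be read from these equations on flat space. For a unit covector $e$, the symbol of \eqref{eq:b} gives $\tau_e=e\cdot n\psi$. The symbol of \eqref{eq:c}, evaluated on $e$, then gives $-n\psi=n\psi$. So $n=0$, and \eqref{eq:a} and \eqref{eq:c} give $e\cdot\tau=0$. Hence $L_u^*$ has injective symbol and $\Box_u$ is elliptic.

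For the second assertion, \eqref{eq:ricci} with $s=\psi$ shows that $\Ric=0$. Thus $D\nabla=\nabla D$ on spinors, and by taking adjoints $\nabla^*D=D\nabla^*$. Put $\varphi=\nabla^*\tau$, a section of $\psi^\perp$. Applying $\nabla^*$ to \eqref{eq:c} gives $\Pi(D-\mu)\varphi=\nabla^*\nabla(n\psi)$. Pairing \eqref{eq:b} with $\varphi$ and integrating by parts, we obtain
\[
0=\|\varphi\|^2_{L^2}+\langle n\psi,(D-\mu)\varphi\rangle_{L^2}=\|\varphi\|_{L^2}^2+\|dn\|_{L^2}^2 .
\]
The last equation in \eqref{eq:cokernel} is now the sum of \eqref{eq:a} and \eqref{eq:c}.
\end{proof}

We shall also vary the class $[H]$. For a closed three-form $\Theta$ one has $E(P,H+\Theta)=E(P,H)+\mathcal I(\Theta)$, where
\begin{equation}\label{eq:flux}
\mathcal I(\Theta)=\bigl(X\mapsto\tfrac14\iota_X\Theta\cdot\psi,\ \tfrac14\{\Theta\cdot\psi,\psi\}\bigr).
\end{equation}

\section{Bismut-flat orbifolds and their ALE models}\label{sec:models}

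This section describes the two kinds of pieces to be glued and solves the linearized equation on each. Fix $0<\alpha<1$. Given a weight function $\varrho$, the space $C^{l,\alpha}_\delta$ has the norm
\[
\|f\|_{l,\delta}=\sum_{i\leq l}\sup\varrho^{\,i-\delta}|\nabla^if|+\sup\varrho^{\,l+\alpha-\delta}[\nabla^lf]_\alpha .
\]
Here the derivatives are those of the Levi-Civita connection, and the H\"older seminorm is taken over balls whose radius is a small fixed multiple of $\varrho$. An estimate $f=O(r^\delta)$ for a smooth tensor includes the estimates $\nabla^if=O(r^{\delta-i})$.

\subsection{Quotients of $S^3\times S^3$}

Let $G=Sp(1)\times Sp(1)$, with the product of the unit round metrics. Put $H(X,Y,Z)=-g([X,Y],Z)$ on left-invariant vector fields. Then left-invariant fields are $\nabla^+$-parallel and right-invariant fields are $\nabla^-$-parallel. The group $Sp(1)^3/\{\pm1\}$ acts by
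\[
(q_1,q_2,q)\cdot(x,y)=(q_1x\bar q,\ q_2y\bar q).
\]
In the left trivialization of $TG$ it acts by $(\Ad_q,\Ad_q)$, and in the right trivialization by $(\Ad_{q_1},\Ad_{q_2})$.

Identify $\operatorname{Im}\mathbb H\oplus\operatorname{Im}\mathbb H$ with $\operatorname{Im}\mathbb H\otimes\C=\C^3$. The first of these actions is then the standard one of $SO(3)\subset SU(3)$, which fixes exactly a plane of left-invariant spinors. On this plane $D=-\frac12H$ is a symmetric endomorphism with square $2$, because $H=-2(e^{123}+e^{456})$. Choose a unit eigenvector $\psi$. We obtain an invariant pair $u_G$ with
\[
\nabla\psi=0,\qquad D\psi=\mu\psi,\qquad \mu^2=2 ;
\]
compare \cite[Example~5.8]{FF}. From now on $\mu$ denotes this number.

Let $U(1)=\{e^{\bi\vartheta}\}\subset Sp(1)$. Inside $Sp(1)^3/\{\pm1\}$ consider
\begin{gather*}
\T=U(1)\times U(1)\times\{1\},\qquad \sigma=(\bj,\bj,\bj),\\
\mathcal C=\bigl(U(1)\times U(1)\times Sp(1)\bigr)/\{\pm1\}.
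\end{gather*}
The torus $\T$ acts freely on $G$ and is central in $\mathcal C$. The involution $\sigma$ acts on $\T$ by inversion.

An element $(q_1,q_2,q)\neq1$ of $\mathcal C$ fixes $x_0=(x,y)$ if and only if $\bar xq_1x=q=\bar yq_2y$. In that case $q\neq\pm1$, and the fixed set is the single orbit $\Sigma=\T x_0$. The vector $w=\bar x\bi x$ spans the axis of $\Ad_q$, and $\bar y\bi y=\pm w$. We call this sign the \emph{type} of $\Sigma$. The stabilizer of $x_0$ in $\mathcal C$ is the circle
\begin{equation}\label{eq:circle}
S^1=\{(e^{\bi\vartheta},e^{\pm\bi\vartheta},e^{w\vartheta})\}/\{\pm1\},
\end{equation}
and $T_{x_0}\Sigma=\C w$ in the left trivialization.

If $\sigma$ also fixes $x_0$, then $\Ad_{\bj}w=-w$, and $S^1$ and $\sigma$ generate a group $O(2)$. In a suitable $SU(3)$-frame this group acts on $T_{x_0}G=T_{x_0}\Sigma\oplus\C^2$ by
\begin{equation}\label{eq:O2}
\lambda\cdot(t,z_1,z_2)=(t,\lambda z_1,\lambda^{-1}z_2),\qquad \sigma(t,z_1,z_2)=(-t,z_2,z_1).
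\end{equation}

For a finite group $\Gamma\subset\mathcal C$, the fixed sets of its nontrivial elements will be called \emph{singular tori}. Being $\T$-orbits, distinct singular tori are disjoint.

\begin{definition}\label{def:admissible}
A finite subgroup $\Gamma\subset\mathcal C$ normalized by $\sigma$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] it is generated by elements with fixed points;
\item[(A2)] its image in $SO(3)$ under $(q_1,q_2,q)\mapsto\Ad_q$ fixes no nonzero vector;
\item[(A3)] each $\Gamma$-orbit of singular tori contains a torus on which $\sigma$ has a fixed point.
\end{enumerate}
We put $k(\Gamma)=\sum(m_\Sigma-1)$. The sum runs over the $\Gamma$-orbits of singular tori, and $m_\Sigma$ is the order of the pointwise stabilizer of $\Sigma$.
\end{definition}

Examples are given in Proposition~\ref{prop:groups}. Fix an admissible $\Gamma$. A section over $G$ is called \emph{invariant} if it is invariant under $\T$, $\Gamma$ and $\sigma$. As weight function we take the distance $r$ to the union of the singular tori.

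\begin{prop}[The linear problem on the orbifold]\label{prop:G-inverse}
On invariant sections, the map
\[
C^{3,\alpha}_{-1/2}(\mathcal E)\oplus\C\longrightarrow C^{1,\alpha}_{-5/2}(\mathcal E),\qquad (v,c)\longmapsto\Box_Gv-(0,c),
\]
where $\Box_G=\Box_{u_G}$, has a bounded right inverse.
\end{prop}

\begin{proof}
Let $(\tau,n)$ be a smooth invariant element of $\ker\Box_G=\ker L_{u_G}^*$. By Proposition~\ref{prop:adjoint}, $n$ is constant and $|D\tau|^2=\mu^2|\tau|^2$. For closed $H$, Bismut's formula \cite{Bismut,AF} reads
\[
D^2=\nabla^*\nabla+\tfrac14\operatorname{Scal}^g-\tfrac18|H|^2 .
\]
Here $\operatorname{Scal}^g=12$ and $|H|^2=8$, so $D^2=\nabla^*\nabla+\mu^2$. The same holds on $T^*G\otimes S$, since $\nabla^-$ is trivial. Hence $\tau$ is parallel.

Thus $\tau$ is a linear map from right-invariant vector fields to left-invariant spinors orthogonal to $\psi$. Invariance under $\T$ forces it to factor through the projection onto $\mathfrak t=\operatorname{Lie}\T$. The group $\Gamma$ acts trivially on $\mathfrak t$, and by (A2) its fixed space in $\psi^\perp=\R j\psi\oplus\C^3$ is $\R j\psi$. So $\tau\in\mathfrak t^*\otimes\R j\psi$. On this space $\sigma$ acts by $-1$, and therefore $\tau=0$.

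An invariant section $F\in C^{1,\alpha}_{-5/2}$ is integrable on $G$. By the above, its projection to $\ker\Box_G$ is $(0,-c)$ for a constant $c$ with $|c|\leq C\|F\|_{1,-5/2}$. Let $v$ be the image of $F$ under the Green operator of $\Box_G$. Then $v$ is invariant and $\Box_Gv-(0,c)=F$. The Green kernel is bounded by $Cd(x,x')^{-4}$, and
\[
\int_Gd(x,x')^{-4}\,r(x')^{-5/2}\,dx'\leq C\,r(x)^{-1/2}.
\]
Indeed, integration along the tori reduces this to the identity $|z|^{-2}*|z|^{-5/2}=C|z|^{-1/2}$ on $\R^4$. Schauder estimates on balls of radius comparable to $r$ now give $\|v\|_{3,-1/2}\leq C\|F\|_{1,-5/2}$.
\end{proof}

\subsection{Gibbons--Hawking spaces}

Let $m\geq2$, and choose distinct points $y_1,\dots,y_m$ on the $x_1$-axis of $\R^3$ with $\sum y_i=0$. The Gibbons--Hawking space $\cZ$ \cite{GH} is given by
\[
V=\sum_i\frac1{2|x-y_i|},\qquad d\eta=*dV,\qquad g_{\cZ}=V|dx|^2+V^{-1}\eta^2 .
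\]
It is a complete hyperk\"ahler four-manifold with self-dual forms $\omega_i=dx_i\wedge\eta+V*dx_i$, which are preserved by the circle action. It retracts onto a chain of $m-1$ spheres lying over the segments between the $y_i$. In particular it is simply connected and not flat, and its holonomy algebra is $\su(2)=\Lambda^-$.

We regard $\omega_3$ as the K\"ahler form and $\omega_1+i\omega_2$ as the holomorphic volume form. The potential $V_0=m/(2|x|)$ gives the flat cone $\C^2/\Z_m$, with connection form $\eta_0$. There $r^2=|z|^2$ is proportional to $|x|$, the circle is $S^1/\Z_m$, and the map $(z_1,z_2)\mapsto(z_2,z_1)$ covers $x_3\mapsto-x_3$ and reverses $\eta_0$.

Since $\sum y_i=0$, we have $V-V_0=O(|x|^{-3})$. Outside a ball, identify the two circle bundles so that $\eta-\eta_0$ is the primitive of $*d(V-V_0)$ obtained by radial integration from infinity. This primitive is $O(|x|^{-3})$ and is odd under $x_3\mapsto-x_3$. In these coordinates the forms $\omega_i$ differ from the flat ones by $O(r^{-4})$.

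The reflection $x_3\mapsto-x_3$ has a lift to $\cZ$ that reverses $\eta$, unique up to the circle action. We choose the lift $\sigma$ that equals $(z_1,z_2)\mapsto(z_2,z_1)$ at infinity. Thus the action \eqref{eq:O2} extends to $\C\times\cZ$ and preserves the product $SU(3)$-structure. Since $\sigma$ fixes the segments and reverses the circles above them,
\begin{equation}\label{eq:sigma}
\sigma^*=-1\quad\text{on }H^2(\cZ;\R).
\end{equation}

The same holds on $H^2_c(\cZ;\R)$ by Poincar\'e duality, because $\sigma$ preserves the orientation. By averaging, we may represent a basis of $H^2_c(\cZ;\R)$ by compactly supported, closed, circle-invariant forms $\zeta$ with $\sigma^*\zeta=-\zeta$. Write $t=t_1+it_2$, and let $\mathcal F$ be the span of the forms $dt_1\wedge\zeta$ and $dt_2\wedge\zeta$. It is a finite-dimensional space of closed $O(2)$-invariant three-forms on $\C\times\cZ$.

Give $\C\times\cZ$ the product $SU(3)$-structure and $H=0$, and let $L_{\cZ}$ and $\Box_{\cZ}$ be the associated operators. Fix a finite group $K\subset O(2)$ containing $\sigma$. Here \emph{invariant} means invariant under $K$ and under the translations of $\C$. Invariant sections are regarded as sections over $\cZ$, and all integrals are taken over $\cZ$. The weight is a positive function equal to $r$ at infinity.

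\begin{prop}[The linear problem on the ALE space]\label{prop:ALE-inverse}
On invariant sections, the map
\[
C^{3,\alpha}_{-1/2}(\mathcal E)\oplus\mathcal F\longrightarrow C^{1,\alpha}_{-5/2}(\mathcal E),\qquad (v,\Theta)\longmapsto\Box_{\cZ}v+\mathcal I(\Theta),
\]
has a bounded right inverse.
\end{prop}

\begin{proof}
The operator $\Box_{\cZ}$ is elliptic and self-adjoint on $\cZ$. It is asymptotic to a homogeneous operator with constant coefficients on $\R^4$. The critical weights of the latter are integers, since a homogeneous solution of any other degree extends across the origin as a distributional solution and so vanishes. By the Fredholm theory of \cite{LM}, in the H\"older form of \cite{Marshall}, the map $\Box_{\cZ}\colon C^{3,\alpha}_{-1/2}\to C^{1,\alpha}_{-5/2}$ is Fredholm. Its image is the $L^2$-annihilator of the kernel in weight $-3/2$, and this kernel is the same for all weights in $(-2,-1)$.

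It therefore suffices to prove the following: an invariant $v=(\tau,n)=O(r^{-3/2})$ with $\Box_{\cZ}v=0$ that is orthogonal to $\mathcal I(\mathcal F)$ vanishes.

\emph{Step 1: reduction to a Dirac equation.} Boundary terms of size $r^3|v||\nabla v|$ tend to zero. Hence $L_{\cZ}^*v=0$, and the proof of Proposition~\ref{prop:adjoint} applies with eigenvalue $0$. It gives
\[
n=0,\qquad \nabla^*\tau=0,\qquad D\tau=0 .
\]
Split $S=S_0\oplus S_1$ into the eigenbundles of the volume form of $\cZ$, where $S_0$ is the one annihilated by $\Lambda^-$. The bundle $S_0$ has the parallel orthonormal frame
\[
s_1=\partial_{t_1}\cdot\psi,\qquad s_2=\partial_{t_2}\cdot\psi,\qquad s_3=\psi,\qquad s_4=j\psi .
\]
On invariant sections, $D$ interchanges $S_0$ and $S_1$ and preserves the splitting $\R^2\oplus T^*\cZ$ of the cotangent bundle. So each component of $\tau$ lies in $\ker D$. The curvature of $\cZ$ is anti-self-dual and its scalar curvature is zero. Hence $D^2=\nabla^*\nabla$ on $S$ and on $T^*\cZ\otimes S_0$, and decaying solutions in these bundles vanish. It follows that $\tau$ is a section of $T^*\cZ\otimes S_1$.

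\emph{Step 2: four harmonic two-forms.} Let $e_1,\dots,e_4$ be an orthonormal frame of $\cZ$. We have
\[
D\Bigl(\sum_ie_i\cdot\tau_{e_i}\Bigr)=-\sum_ie_i\cdot(D\tau)_{e_i}+2\nabla^*\tau=0,
\]
and so $\sum e_i\cdot\tau_{e_i}=0$. The kernel of this contraction on $T^*\cZ\otimes S_1$ has rank $12$. The map $\beta\otimes s\mapsto(X\mapsto\iota_X\beta\cdot s)$ sends $\Lambda^-\otimes S_0$ into that kernel. It is nonzero, and $\Lambda^-\otimes S_0$ is an irreducible real $\operatorname{Spin}(4)$-module of dimension $12$, so it is an isomorphism. Thus there are unique anti-self-dual forms $\beta_l=O(r^{-3/2})$ with
\[
\tau_X=\sum_{l=1}^4\iota_X\beta_l\cdot s_l=\tfrac12\sum_{l=1}^4\beta_l\cdot X\cdot s_l .
\]

For anti-self-dual $\beta$, the element $d\beta+d^*\beta=\sum e_i\cdot\nabla_{e_i}\beta$ annihilates $S_0$. A three-form on $\cZ$ is a one-form times the volume form, so $d\beta$ acts on $S_1$ as $d^*\beta$ does. Therefore
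\[
0=(D\tau)_X=\sum_ld^*\beta_l\cdot X\cdot s_l .
\]
Write $\sum_ld^*\beta_l\otimes s_l=\sum_ie_i\otimes\varphi_i$, and put $\varphi=\sum e_i\cdot\varphi_i$. Taking $X=e_i$ gives $e_i\cdot\varphi+2\varphi_i=0$. Multiplying by $e_i$ and summing gives $-4\varphi+2\varphi=0$. Hence all $\varphi_i$ vanish, and each $\beta_l$ is co-closed and thus closed.

\emph{Step 3: the cohomology classes vanish.} The involution $\sigma$ fixes $s_3,s_4$ and reverses $s_1,s_2$. So $\beta_3$ and $\beta_4$ are $\sigma$-invariant, and they are exact by \eqref{eq:sigma}.

Now let $l\in\{1,2\}$. By \eqref{eq:flux}, the $T^*\cZ\otimes S$-component of $\mathcal I(dt_l\wedge\zeta)$ is $X\mapsto\frac14\iota_X\zeta\cdot s_l$. For $\beta\in\Lambda^-$, the two-form $\sum\iota_{e_i}\zeta\wedge\iota_{e_i}\beta$ is, up to sign, the commutator of $\zeta$ and $\beta$ in $\mathfrak{so}(4)$. It lies in the ideal $\Lambda^-$ and so annihilates $S_0$. Consequently
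\[
\sum_i\langle\iota_{e_i}\zeta\cdot s,\ \iota_{e_i}\beta\cdot s'\rangle=2\langle\zeta,\beta\rangle\langle s,s'\rangle\qquad(s,s'\in S_0),
\]
and
\[
0=\int_{\cZ}\langle\mathcal I(dt_l\wedge\zeta),v\rangle=\tfrac12\int_{\cZ}\langle\zeta,\beta_l\rangle=-\tfrac12\int_{\cZ}\zeta\wedge\beta_l .
\]
By Poincar\'e duality, $\beta_1$ and $\beta_2$ are exact as well.

\emph{Step 4: conclusion.} The Euclidean operator $d+d^*$ has no homogeneous solution on $\R^4\setminus\{0\}$ of degree in $(-3,0)$. So the decay improves to $\beta_l=O(r^{-5/2})$ \cite{LM}. Radial integration gives a primitive on the end which is $O(r^{-3/2})$. As $H^1(S^3/\Z_m;\R)=0$, some global primitive agrees with it near infinity. Stokes' theorem gives $\int|\beta_l|^2=-\int\beta_l\wedge\beta_l=0$, and hence $v=0$.
\end{proof}

\section{The desingularization theorem}\label{sec:gluing}

Throughout this section $\Gamma$ is admissible, and constants are independent of the small parameter $\eps>0$.

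\subsection{The approximate solution}

In each $\Gamma$-orbit of singular tori choose a torus $\Sigma$ and a point $x_0\in\Sigma$ fixed by $\sigma$. Put $m=m_\Sigma$. The map $(t,z)\mapsto t\cdot\exp_{x_0}z$ identifies $\T\times\{|z|<r_0\}$ with a tubular neighbourhood of $\Sigma$. It is equivariant for $\T\rtimes O(2)$, and $r=|z|$. The identification $\mathfrak t\oplus\C^2=T_{x_0}G$ defines a flat $SU(3)$-structure $P_0$ on $\T\times\C^2$, which agrees with that of $G$ along $\Sigma$.

The subgroup $\Gamma_\Sigma\subset\Gamma$ preserving $\Sigma$ lies in $\T\times S^1$ and meets $S^1$ in $\Z_m$. Hence $\Gamma_\Sigma/\Z_m$ acts freely on both $\T\times\C^2/\Z_m$ and $\T\times\cZ$. Rescale $\cZ$ to have metric $\eps^2g_{\cZ}$, so that its end is $\{r>R_0\eps\}\subset\C^2/\Z_m$. In $G/\Gamma$, replace the neighbourhood of the image of $\Sigma$ by the corresponding part of
\[
(\T\times\cZ)/(\Gamma_\Sigma/\Z_m).
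\]
Doing this for every orbit of tori gives a closed six-manifold $M_\Gamma$ with an action of $\T\rtimes\langle\sigma\rangle$. Its diffeomorphism type does not depend on $\eps$.

All sections on $M_\Gamma$ will be invariant under this action. Near $\Sigma$ they are the invariant sections of Proposition~\ref{prop:ALE-inverse}, where $K$ is generated by $\sigma$ and the projection of $\Gamma_\Sigma$ to $S^1$. Choose an invariant weight $\varrho$ equal to $r$ for $R_0\eps<r<r_0$, comparable to $\eps$ inside this region, and comparable to $1$ outside it.

An $SU(3)$-structure near $P_0$ is uniquely of the form $e^{a}P_0$ with $a$ small and orthogonal to $\su(3)$ in $\mathfrak{gl}(6,\R)$. The structures of $G$ and of $\T\times\cZ$ correspond to
\[
a_G=O(r),\qquad a_{\cZ}=O(\eps^4r^{-4}).
\]
The pull-back of $H$ to the surface $\Sigma$ is zero, so radial integration gives $H=db_0$ with $b_0=O(r)$ invariant. Let $\chi(r)$ be a cut-off function equal to $0$ for $r\leq\eps^{4/5}$ and to $1$ for $r\geq2\eps^{4/5}$, with $r^i\chi^{(i)}$ uniformly bounded for each $i$. Put
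\[
P_\eps=e^{\chi a_G+(1-\chi)a_{\cZ}}P_0,\qquad H_\eps=d(\chi b_0).
\]
This defines an invariant pair $u_\eps=(P_\eps,H_\eps)$ on $M_\Gamma$, with metric $g_\eps$. It equals the ALE pair for $\varrho\leq\eps^{4/5}$ and equals $u_G$ for $\varrho\geq2\eps^{4/5}$.

In the transition region $a_G$, $a_{\cZ}$ and $b_0$ are all $O(r)$. Thus $E(u_\eps)-(0,\mu)$ is $O(1)$, and it is supported in $\varrho\leq2\eps^{4/5}$. Therefore
\begin{equation}\label{eq:error}
\|E(u_\eps)-(0,\mu)\|_{1,-5/2}\leq C(\eps^{4/5})^{5/2}=C\eps^2 .
\end{equation}
After rescaling by $\varrho^{-1}$ about any point, the pairs $u_\eps$ have uniformly bounded local geometry.

\subsection{A uniform right inverse}

Let $\mathcal F_\eps\subset\Omega^3(M_\Gamma)$ be the direct sum of the spaces $\mathcal F$ of the ALE pieces, with the norm $\|\cdot\|_{1,-5/2}$. Write $L_\eps$ and $\Box_\eps$ for the operators of $u_\eps$, and put
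\[
\mathcal X=C^{3,\alpha}_{-1/2}(\mathcal E)\oplus\mathcal F_\eps\oplus\C,\qquad
\mathcal L_\eps(v,\Theta,c)=\Box_\eps v+\mathcal I(\Theta)-(0,c).
\]

\begin{prop}\label{prop:uniform}
For small $\eps$, the map $\mathcal L_\eps\colon\mathcal X\to C^{1,\alpha}_{-5/2}(\mathcal E)$ has a right inverse $Q_\eps$ with $\|Q_\eps\|\leq C$.
\end{prop}

\begin{proof}
Use a cut-off to write $F=F_1+F_2$, with $F_1$ supported in $\varrho\leq2\sqrt\eps$ and $F_2$ in $\varrho\geq\sqrt\eps$. By Propositions~\ref{prop:ALE-inverse} and \ref{prop:G-inverse} we can solve
\[
\Box_{\cZ}v_1+\mathcal I(\Theta)=F_1,\qquad \Box_Gv_2-(0,c)=F_2,
\]
the first equation on each ALE piece. Under rescaling, $\Box_{\cZ}$ is homogeneous of degree $-2$, and the weights for $v_1$ and $F_1$ differ by $2$. So the solutions are bounded by $C\|F\|_{1,-5/2}$ independently of $\eps$.

Choose cut-off functions $\chi_1,\chi_2$ that are fixed smooth functions of $\log\varrho/\log\eps$, with
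\begin{align*}
\chi_1&=1\ \text{ for }\varrho\leq\eps^{1/3}, & \chi_1&=0\ \text{ for }\varrho\geq\eps^{1/4},\\
\chi_2&=0\ \text{ for }\varrho\leq\eps^{3/4}, & \chi_2&=1\ \text{ for }\varrho\geq\eps^{2/3}.
\end{align*}
Then $\varrho^i|\nabla^i\chi_1|+\varrho^i|\nabla^i\chi_2|\leq C_i/|\log\eps|$ for $i\geq1$. Put $v=\chi_1v_1+\chi_2v_2$. Since $u_\eps=u_G$ on the support of $\chi_2$,
\begin{align*}
\mathcal L_\eps(v,\Theta,c)-F={}&(\Box_\eps-\Box_{\cZ})(\chi_1v_1)+[\Box_{\cZ},\chi_1]v_1\\
&+[\Box_G,\chi_2]v_2-(1-\chi_2)(0,c).
\end{align*}
On the support of $\chi_1$, the rescaled pair $u_\eps$ differs from the rescaled ALE pair by $O(\varrho)$. So the first term has norm at most $C\eps^{1/4}\|F\|$. The commutators have norm at most $C\|F\|/|\log\eps|$, and the last term has norm at most $C\eps^{5/3}\|F\|$. Thus $F\mapsto(v,\Theta,c)$ is a uniformly bounded approximate right inverse whose error tends to zero. A Neumann series gives $Q_\eps$.
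\end{proof}

\subsection{Solving the nonlinear equation}

\begin{thm}[Desingularization]\label{thm:gluing}
Let $\Gamma$ be admissible. For every sufficiently small $\eps$ there are a smooth invariant pair $u=((1+a)^{-1}P_\eps,H)$ on $M_\Gamma$ and a constant $c\in\C$ such that
\[
E(u)=(0,\mu+c)
\]
and
\begin{equation}\label{eq:estimate}
\|a\|_{2,-3/2}+\|H-H_\eps\|_{1,-5/2}+|c|\leq C\eps^2 .
\end{equation}
In particular $u$ defines an almost-SKT structure on $M_\Gamma$ with nowhere vanishing Nijenhuis tensor.
\end{thm}

\begin{proof}
For $\mathbf x=(v,\Theta,c)\in\mathcal X$, put
\[
(a,b,\xi)=L_\eps^*v,\qquad u=\bigl((1+a)^{-1}P_\eps,\ H_\eps+db+\Theta\bigr),
\]
and define
\[
\Phi(\mathbf x)=E(u)-(0,\mu+c)+\mathcal B_u^*\xi .
\]
Here $\mathcal B_u$ is the operator of the \emph{perturbed} pair, acting on the fixed bundle $\mathcal E$. Its adjoint is taken with respect to $g_\eps$. We have
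\[
\Phi(\mathbf x)=\Phi(0)+\mathcal L_\eps\mathbf x+\mathcal Q(\mathbf x),
\]
where $\mathcal Q$ vanishes to second order at $0$.

Put $f=(a,b,\xi)$. Then $\varrho\,\mathcal Q(\mathbf x)$ is a pointwise smooth function of $(f,\varrho\nabla f,\varrho\Theta)$, with bounds independent of $\eps$ while these arguments are small. The arguments have $C^{1,\alpha}_{-3/2}$-norm at most $C\|\mathbf x\|$. Since $\varrho\geq\eps/C$, their $C^{1,\alpha}_0$-norm is at most $C\eps^{-3/2}\|\mathbf x\|$. Hence
\[
\|\mathcal Q(\mathbf x)-\mathcal Q(\mathbf x')\|_{1,-5/2}\leq C\eps^{-3/2}\bigl(\|\mathbf x\|+\|\mathbf x'\|\bigr)\|\mathbf x-\mathbf x'\|
\]
whenever $\eps^{-3/2}(\|\mathbf x\|+\|\mathbf x'\|)$ is small. By \eqref{eq:error} and Proposition~\ref{prop:uniform}, the map $\mathbf x\mapsto-Q_\eps(\Phi(0)+\mathcal Q(\mathbf x))$ preserves a ball of radius $C\eps^2$ and has Lipschitz constant at most $C\eps^{1/2}$ there. Its fixed point satisfies $\Phi(\mathbf x)=0$ and \eqref{eq:estimate}.

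With $\Theta$ and $c$ fixed, $\Phi=0$ is a second-order system for $v\in C^{3,\alpha}$ that depends smoothly on its arguments. The symbol of its linearization is within $C\eps^{1/2}$ of that of $\Box_\eps$. So the system is elliptic and $v$ is smooth.

It remains to remove the multiplier. By \eqref{eq:noether}, the section $E(u)-(0,\mu+c)$ lies in the kernel of $\mathcal B_u$, and so it is $L^2$-orthogonal to $\mathcal B_u^*\xi$. The sum of these two sections is zero, hence both vanish. Since $\mu+c\neq0$ for small $\eps$, Proposition~\ref{prop:system} applies.
\end{proof}

\section{Holonomy, topology and examples}\label{sec:examples}

\subsection{The holonomy group}

\begin{prop}\label{prop:holonomy}
For small $\eps$, the solution in Theorem~\ref{thm:gluing} has $\Hol(\nabla^+)=SU(3)$. If $\Gamma$ has singular tori of both types, then in addition $\nabla^-$ preserves no orthogonal almost complex structure.
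\end{prop}

\begin{proof}
It is enough to show that every sequence $\eps\to0$ has a subsequence along which the assertions hold. Fix one of the connections $\nabla^\pm$ of the solution. Let $\mathfrak h_\eps\subset\operatorname{End}(TM_\Gamma)$ be its bundle of holonomy algebras, which is parallel and contains all curvature operators.

By \eqref{eq:estimate}, the connections converge in $C^1_{\mathrm{loc}}$ to the corresponding flat connection on the complement of the singular tori in $G$. After rescaling by $\eps^{-1}$, they converge in $C^1_{\mathrm{loc}}$ to the Levi-Civita connection on each $\C\times\cZ$. Pass to a subsequence along which $\mathfrak h_\eps$ has constant rank and converges at one point of each of these connected spaces. By parallel transport it converges everywhere on them, to parallel bundles of Lie algebras of the same rank.

The limit $\mathfrak h$ over $G$ is $\Gamma$-invariant. It is constant in the left trivialization for $\nabla^+$ and in the right trivialization for $\nabla^-$, so it extends over the singular tori. The limit over $\C\times\cZ$ is parallel and contains the curvature operators of $\cZ$. By the Ambrose--Singer theorem it contains $\Lambda^-=\su(2)$.

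To compare the two limits, use the coordinates $(t,z)$ near $\Sigma$. By construction and \eqref{eq:estimate}, the Christoffel symbols are bounded by
\[
C\bigl(1+\eps^4r^{-5}+\eps^2r^{-5/2}\bigr).
\]
So parallel transport along a ray from $r=R\eps$ to $r=\delta$ differs from the identity by at most $C(\delta+R^{-4}+\eps^{1/2})$. Let first $\eps\to0$, and then $\delta\to0$ and $R\to\infty$. We find that $\mathfrak h_{x_0}$ contains the algebra $\su(2)_\Sigma$ acting trivially on $T_{x_0}\Sigma$ and in the standard way on $\C^2$. By $\Gamma$-invariance this holds for every singular torus.

For $\nabla^+$ we have $\mathfrak h\subset\su(3)$, and $\su(2)_\Sigma$ is the stabilizer of the axis $w$ of $\Sigma$. By (A1) and (A2), there are two singular tori $\Sigma,\Sigma'$ with $\C w\neq\C w'$. As an $\su(2)_\Sigma$-module, $\su(3)=\su(2)\oplus\R\oplus\C^2$, and the last summand generates $\su(3)$. So every proper subalgebra containing $\su(2)_\Sigma$ preserves $\C w$. The algebra $\su(2)_{\Sigma'}$ does not, and hence $\mathfrak h=\su(3)$. Thus $\mathfrak h_\eps$ has rank $8$, and $\Hol(\nabla^+)=SU(3)$.

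For $\nabla^-$ we use the right trivialization, in which every singular torus has tangent space $\mathfrak t$. By \eqref{eq:circle}, $\su(2)_\Sigma$ is the simple ideal of $\mathfrak{so}(\mathfrak t^\perp)=\mathfrak{so}(4)$ containing $(\operatorname{ad}_{\bi},\pm\operatorname{ad}_{\bi})$, where the sign is the type of $\Sigma$. The two signs give different ideals. If both types occur, then $\mathfrak h\supset\mathfrak{so}(4)$, and this algebra commutes with no complex structure on $\R^2\oplus\R^4$. A sequence of $\nabla^-$-parallel orthogonal almost complex structures would subconverge to one that does.
\end{proof}

\subsection{The diffeomorphism type}

The use of Wall's theorem below follows the treatment of BHE threefolds in \cite{Streets}.

\begin{prop}\label{prop:topology}
If $\Gamma$ is admissible, then $M_\Gamma$ is diffeomorphic to $M_k$ with $k=k(\Gamma)$.
\end{prop}

\begin{proof}
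Write $M=M_\Gamma$. Let $G^0$ be the complement in $G$ of open tubes around the singular tori. It is $2$-connected, because the tori have codimension four. The manifold $M$ is the union of $G^0/\Gamma$ and pieces $U$, each a bundle over a two-torus with fibre a truncation of $\cZ$. The boundary $\partial U$ has fibre $S^3/\Z_m$.

The map $\pi_1(\partial U)\to\pi_1(U)$ is onto with kernel $\Z_m$. By van Kampen's theorem, $\pi_1(M)$ is the quotient of $\Gamma$ by the subgroup generated by the elements with fixed points. It is trivial by (A1).

With real coefficients, $H^1(U)\to H^1(\partial U)$ is an isomorphism. The structure group of $U$ lies in a circle, so the kernel of $H^2(U)\to H^2(\partial U)$ is isomorphic to $H^2(\cZ)$. The Mayer--Vietoris sequence gives $b_2(M)=k$. The action of $\T$ on $M$ is locally free, so the Euler characteristic vanishes and $b_3(M)=2k+2$.

Next we show that the homology has no torsion. Replace $\T$ by its effective quotient. A nontrivial element with a fixed point acts on the tangent space there by a nontrivial element of $SU(3)$, so its fixed set has dimension at most two. Hence the action is free on the complement $M'$ of finitely many orbits, and $\pi_i(M')=\pi_i(M)$ for $i\leq2$. The quotient $M'/\T$ is homotopy equivalent to a compact simply connected four-manifold $B$, possibly with boundary. The homotopy sequence embeds $H_2(M;\Z)=\pi_2(M')$ in $H_2(B;\Z)=H^2(B,\partial B;\Z)$. The torsion of the last group is that of $H_1(B,\partial B;\Z)\subset H_0(\partial B;\Z)$, which is zero. By duality $H_*(M;\Z)$ is torsion-free.

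Every class in $H^2(M;\R)$ has a basic representative. Indeed, let $\beta$ be an invariant closed two-form, let $X_1,X_2$ generate the action, and let $\eta_1,\eta_2$ be dual invariant one-forms. Since $b_1(M)=0$, we have $\iota_{X_i}\beta=df_i$ with $f_i$ invariant, and $\beta+d(f_1\eta_1+f_2\eta_2)$ is basic. The class $p_1(M)$ also has a basic representative, since $TM$ is the sum of a trivial bundle and the pull-back of the tangent bundle of the orbifold $M/\T$. Basic six-forms vanish. So the cubic form and the linear form defined by $p_1$ are zero on $H^2(M;\Z)$.

Finally, $M$ is spin because it has an $SU(3)$-structure. By Wall's theorem \cite{Wall}, a closed simply connected spin six-manifold with torsion-free homology is determined up to diffeomorphism by $b_3$, the group $H^2$, and these two forms. The invariants of $M$ are those of $M_k$.
\end{proof}

\subsection{Complex reflection groups and compact examples}

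Write $\mathbb H=\C\oplus\C\bj$, with $\C$ acting on the left. The maps $x\mapsto q_1x\bar q$ with $q_1\in U(1)$ form the group $U(2)$, and $\sigma$ is complex conjugation on both factors of $S^3\times S^3\subset\C^2\times\C^2$.

Let $k\geq1$, and let $p\geq3$ be odd. The group $G(kp,p,2)$ consists of the diagonal and antidiagonal matrices whose two nonzero entries are $kp$-th roots of unity with product a $k$-th root of unity. It is irreducible and is generated by complex reflections \cite{ST}. Put $\operatorname{sgn}\gamma=1$ for diagonal $\gamma$ and $\operatorname{sgn}\gamma=-1$ otherwise. Let $\Gamma_{k,p}\subset\mathcal C$ be this group acting by
\[
\gamma\cdot(x,y)=\bigl(\gamma x,\ \operatorname{sgn}(\gamma)\,\gamma y\bigr).
\]

\begin{prop}\label{prop:groups}
The group $\Gamma_{k,p}$ is admissible, and $k(\Gamma_{k,p})=k$. If $k\geq2$, it has singular tori of both types.
\end{prop}

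\begin{proof}
Complex conjugation normalizes the group. Condition (A2) follows from Schur's lemma, since the representation in question is the adjoint action on $\su(2)$.

A nontrivial element with a fixed point has eigenvalue $1$, so it is a reflection, with some mirror $\ell$. A diagonal reflection fixes the torus $(\ell\cap S^3)\times(\ell\cap S^3)$, which has type $+$. An antidiagonal reflection has order two and fixes $(\ell\cap S^3)\times(\ell^\perp\cap S^3)$, which has type $-$. This proves (A1).

Diagonal reflections exist exactly when $k\geq2$. Their mirrors are the coordinate axes, which form one orbit with $m=k$. The other mirrors are the lines $z_1=\lambda z_2$ with $\lambda^{kp}=1$, and they have $m=2$. Diagonal elements can multiply $\lambda$ by the square of any $kp$-th root of unity, and also by the $p$-th power of any such root. Since $p$ is odd, these mirrors form one orbit. Hence $k(\Gamma_{k,p})=(k-1)+1$. The tori associated with $z_2=0$ and $z_1=z_2$ contain real points, which gives (A3).
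\end{proof}

\begin{thm}[Compact examples with full holonomy]\label{thm:main}
For every $k\geq1$, the manifold
\[
M_k=\bigl(\#^k(S^2\times S^4)\bigr)\mathbin{\#}\bigl(\#^{k+1}(S^3\times S^3)\bigr)
\]
carries infinitely many pairwise non-homothetic almost Hermitian structures $(J,g)$ with the following properties.
\begin{enumerate}
\item $\widetilde N$ is a nowhere vanishing three-form, $dT^B=0$, and
\[
\Hol(\nabla^B)=SU(3).
\]
\item The Lee form is exact, $\theta=df$, and $(g,T^B,f)$ is a steady gradient generalized Ricci soliton:
\[
\Ric^g-\tfrac14(T^B)^2+\nabla^gdf=0,\qquad d^*T^B+\iota_{\nabla f}T^B=0 .
\]
\item If $k\geq2$, there is no complex structure for which $g$ is Hermitian with Bismut torsion $T^B$ or $-T^B$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:gluing} to $\Gamma_{k,p}$. The underlying manifold is $M_k$ by Propositions~\ref{prop:topology} and \ref{prop:groups}, and Proposition~\ref{prop:holonomy} gives (1). As $\eps\to0$ the volume tends to that of $G/\Gamma_{k,p}$, while the Riemannian curvature on the ALE pieces grows like $\eps^{-2}$. So infinitely many homothety classes occur.

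By \cite[Theorem~3.5]{KS}, recalled in \cite[Section~4.2]{FS}, a compact almost-SKT manifold with $\rho^B=0$ is a steady gradient soliton, with a potential $f$ for which $\theta-df$ is $\nabla^B$-parallel. Since $SU(3)$ fixes no nonzero vector, $\theta=df$. This proves (2).

A complex structure as in (3) would be parallel for $\nabla^+$ or for $\nabla^-$. In the first case it equals $\pm J$ by (1), and $J$ is not integrable. The second case is excluded by Propositions~\ref{prop:holonomy} and \ref{prop:groups}.
\end{proof}

\begin{cor}[The exceptional role of dimension six]\label{cor:only-three}
There is a compact almost-SKT manifold of real dimension $2n$ with $T^B\neq0$ and $\Hol(\nabla^B)=SU(n)$ if and only if $n=3$.
\end{cor}

\begin{proof}
Existence for $n=3$ is Theorem~\ref{thm:main}. Conversely, \eqref{eq:bianchi} holds in every dimension. Evaluate it on vectors $Y,Z,W$ of type $(1,0)$. The left-hand side vanishes, because the curvature takes values in $\mathfrak u(n)$. Hence $(T^B)^{3,0}$ is parallel, a fact known from the study of sigma models \cite{DRSV}. If $n\neq3$, then $SU(n)$ fixes no nonzero $(3,0)$-form, so $J$ is integrable and the structure is BHE. A compact non-K\"ahler BHE manifold has a nonzero parallel vector field \cite{GFJS,ABLS}, and this contradicts $\Hol(\nabla^B)=SU(n)$.
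\end{proof}

\section{Further questions}\label{sec:questions}

The construction leaves the following problems open.

\begin{enumerate}
\item \emph{Examples without symmetry.} All our manifolds carry a locally free $T^2$-action, which is what makes the analysis near the singular tori four-dimensional. Is there a compact non-integrable almost-SKT six-manifold with nonzero Euler characteristic?

\item \emph{Integral torsion classes.} The class $[T^B]$ is an unknown in Theorem~\ref{thm:gluing}, and we have not shown that a multiple of it can be made integral. This is the flux quantization condition required in string theory.

\item \emph{The case $k=0$.} Every admissible group has $k(\Gamma)\geq1$. Does $S^3\times S^3$ itself carry an almost-SKT structure with holonomy $SU(3)$?
\end{enumerate}

\end{document}
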